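\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ket}[1]{\lvert{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}\rvert}
\newcommand{\ip}[2]{\langle{#1}|{#2}\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of the loss of a bound state that dives adiabatically into the continuum}
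\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cornean, Jensen, Kn\"orr and Nenciu studied a quantum dot coupled to a free three-dimensional channel, and determined the fate of a bound state which is slowly pushed into the continuous spectrum and brought back. We give a short and self-contained proof of all five parts of their main theorem. The loss of the bound state follows from the decay of the free evolution and the Riemann--Lebesgue lemma, without a dispersive estimate for the coupled Hamiltonian and without an adiabatic theorem. The other dynamical statements follow from one Duhamel inequality applied to explicit vectors. The proof also gives better error exponents at the threshold, and a zero--one law for the survival probability at small coupling.
\end{abstract}

\section{Introduction}

A bound state of a slowly varying Hamiltonian follows its eigenvalue as long as the eigenvalue is isolated \cite{K}, and even without a gap if the eigenprojection remains smooth \cite{AE,T}. If the eigenvalue enters the continuous spectrum and disappears, one expects the particle to escape and not to be recaptured when the eigenvalue returns. Rigorous results of this kind concern pair creation for the Dirac equation \cite{N,PD} and mesoscopic transport \cite{CJN}.

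Cornean, Jensen, Kn\"orr and Nenciu \cite{CJKN} gave a detailed description of this process for a single level coupled to the Laplacian in $\R^3$. Theirs is the only proof of that description known to us. It first carries the bound state to the threshold, by means of resolvent expansions and the adiabatic theorem with a gap. It then compares the dynamics with that of a frozen overcritical Hamiltonian, for which a $t^{-5/2}$ propagation estimate is derived from low and high energy expansions of the spectral density.

Our proof rests on two observations. The first is that the survival amplitude can be computed at an intermediate time by expanding around the \emph{free} evolution of the channel. The free correlation function has a finite first moment, so only the amplitude on the dot near that intermediate time matters. This amplitude is small by the Riemann--Lebesgue lemma, whatever happened at the threshold. The second observation is that the normalized eigenvector $\psi$, as a function of its eigenvalue $\lambda$, satisfies $(H-\lambda)\psi''=2\psi'$. The first adiabatic correction is therefore explicit, and no reduced resolvent or contour integral is needed.

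Several ingredients are borrowed. From \cite{CJKN} we take the formula for the eigenvector, the idea of cutting the evolution at one overcritical time and expanding on both sides, and the momentum cut-off in Section~\ref{sec:v}. The division into times near to and far from the threshold is used in \cite{PD,CJKN}, and the use of a first order correction goes back to Kato \cite{K}. Expressing the field through the amplitude of the level is the method of Weisskopf and Wigner \cite{WW}; see \cite{JM} for an adiabatic version at small coupling. Taking limits of time translates of a solution is a familiar device in the study of attractors, see e.g.\ \cite{KK}. The proofs below quote only textbook facts.

After stating and discussing the theorem, we prove its five parts in Sections~\ref{sec:i}--\ref{sec:v}. Section~\ref{sec:outlook} describes the scope of the method.

\subsubsection*{Setting and results}

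Let $\mathcal{H}=L^2(\R^3)\oplus\mathbb{C}$, $\varsigma=(0,1)$ and $h=-\Delta$. For a dot energy $E\in\R$ and a coupling constant $\tau>0$ consider
\begin{equation*}
H_\tau(E)=\begin{bmatrix} h & \tau\ket{\varphi}\\ \tau\bra{\varphi} & E\end{bmatrix}
\quad\text{on}\quad \mathcal{D}=H^2(\R^3)\oplus\mathbb{C}.
\end{equation*}
This is a finite rank perturbation of $h\oplus0$, so its essential and absolutely continuous spectra both equal $[0,\infty)$. A hat denotes the unitary Fourier transform.

\begin{assumption}\label{ass:phi}
We have $\norm{\varphi}_{L^2}=1$ and $(1+x^2)\varphi\in L^1(\R^3)$, and there is an integer $\nu\geq1$ such that $\abs{\widehat\varphi(k)}\leq C\abs{k}^\nu$ for all $k$.
\end{assumption}

This follows from Assumption~1.1 of \cite{CJKN}, which asks that $\varphi$ lie in all polynomially weighted $L^2$-spaces and that $\abs{k}^{-\nu}\widehat\varphi(k)$ be continuous at $0$. The next assumption is the same as there.

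\begin{assumption}\label{ass:E}
The dot energy $E(\cdot)\in C^2([-1,0])$ increases strictly up to a time $s_m\in(-1,0)$ and decreases strictly afterwards, and $E(-1)=E(0)<0<E_m:=E(s_m)$.
\end{assumption}

For $\eta>0$ let $U_\eta(t,t_0)$, $t,t_0\in[-1/\eta,0]$, be the unitary propagator of $H_\tau(E(\eta t))$. It is given by the Dyson series and preserves $\mathcal{D}$, since $\ket{\varsigma}\bra{\varsigma}$ is bounded on both $\mathcal{H}$ and $\mathcal{D}$.

We write $\Psi(E)$ and $P(E)$ for a normalized eigenvector and the eigenprojection belonging to the eigenvalue $\lambda(E)$ described below. At the critical energy $E_c$ they are called $\Psi_c$ and $P_c$, and $s_c<s_c'$ are the two solutions of $E(s)=E_c$. The survival probability is
\begin{equation*}
p_\eta=\abs{\ip{\Psi(E(0))}{U_\eta(0,-1/\eta)\Psi(E(-1))}}^2 .
\end{equation*}
Constants $C$ may depend on $\varphi$, $E(\cdot)$ and $\tau$. The following statement contains \cite[Theorem~1.3]{CJKN}.

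\begin{theorem}\label{thm}
Under Assumptions~\emph{\ref{ass:phi}} and~\emph{\ref{ass:E}} there is a $\tau_0>0$, depending on $\varphi$ and $E(\cdot)$, such that the following holds for each $\tau\in(0,\tau_0)$.
\begin{enumerate}
\item[{\rm(i)}] {\bf (The eigenvalue reaches the threshold)}

For some $E_c\in(0,E_m)$ the operator $H_\tau(E_c)$ has the simple embedded eigenvalue $\lambda(E_c)=0$. If $E<E_c$, then $H_\tau(E)$ has exactly one negative eigenvalue $\lambda(E)$. It is simple and discrete, $P(E)$ is smooth, and
\begin{equation}\label{eq:i}
\norm{P'(E)}\leq C(E_c-E)^{-3/4},\qquad \lim_{E\uparrow E_c}\norm{P(E)-P_c}=0.
\end{equation}

\item[{\rm(ii)}] {\bf (The state follows it to the threshold)}

Put $\alpha(\nu)=1/8$ for $\nu\leq4$ and $\alpha(\nu)=1$ for $\nu\geq5$. For all sufficiently small $\eta$,
\begin{equation}\label{eq:ii}
\begin{split}
\norm{U_\eta(s_c/\eta,-1/\eta)P(E(-1))U_\eta^*(s_c/\eta,-1/\eta)-P_c}&\leq C\eta^{\alpha(\nu)},\\
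\norm{U_\eta(s_c'/\eta,0)P(E(0))U_\eta^*(s_c'/\eta,0)-P_c}&\leq C\eta^{\alpha(\nu)}.
\end{split}
\end{equation}

\item[{\rm(iii)}] {\bf (The state is lost if the eigenvalue disappears)}

If $H_\tau(E_a)$ has purely absolutely continuous spectrum for some $E_a\in(E_c,E_m]$, then $U_\eta(0,-1/\eta)\to0$ weakly as $\eta\downarrow0$. In particular,
\begin{equation}\label{eq:iii}
\lim_{\eta\downarrow0}p_\eta=0.
\end{equation}
Such an $E_a$ exists unless $\widehat\varphi$ vanishes identically on the ball $k^2<E_m$. If $\widehat\varphi$ vanishes identically on none of the spheres $k^2=\lambda$, $0<\lambda\leq E_m$, then $H_\tau(E)$ has purely absolutely continuous spectrum for every $E\in(E_c,E_m]$.

\item[{\rm(iv)}] {\bf (The state returns if the eigenvalue persists)}

Suppose that $\widehat\varphi(k)=0$ for $\abs{k}<\delta$, where $\delta^2\geq E_m$. Then $H_\tau(E(s))$ has a simple eigenvalue $\lambda(E(s))$ for all $s\in[-1,0]$, which is embedded for $s\in[s_c,s_c']$ and is negative and discrete otherwise. Furthermore $p_\eta\geq1-C\eta^2$, so that $p_\eta\to1$.

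\item[{\rm(v)}] {\bf (How long the critical state survives)}

There is a $K>0$ with the following property. For each $\alpha>0$ there is an $\eta_0(\alpha)>0$ such that
\begin{equation}\label{eq:v}
\abs{\ip{\Psi_c}{U_\eta(s/\eta,s_c/\eta)\Psi_c}}^2\geq1-\alpha K
\end{equation}
whenever $\eta<\eta_0(\alpha)$, $s\in(s_c,s_c')$ and $s-s_c\leq\alpha\eta^{4/(2\nu+7)}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:class}
In \cite{CJKN} the limit \eqref{eq:iii} is proved under Assumption~4.1 of that paper. In the notation \eqref{eq:Phi} below, it says that $\inf_{\lambda\geq0}\abs{E_a-\cE(\lambda+i0)}>0$ for some $E_a\in(E_c,E_m]$. By Lemma~\ref{lem:ac} such an $E_a$ satisfies the hypothesis of (iii), so this whole class is covered. So are the examples given there, namely $\nabla\widehat\varphi(0)\neq0$, and $\widehat\varphi(k)=e^{-\abs{k}^{-2}}$ near $0$. The condition on spheres holds for instance if $\varphi$ is a multiple of $\Delta e^{-x^2}$.
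\end{remark}

\begin{remark}\ 
\begin{enumerate}
\item Parts (iii) and (iv) cover all couplings. For small $\tau$ the survival probability tends to $1$ if $\widehat\varphi$ vanishes on the ball $k^2<E_m$, and to $0$ otherwise.
\item The exponents obtained in \cite{CJKN} for \eqref{eq:ii} are $1/13$ in general and $1$ for $\nu\geq7$.
\item The derivative of $E(\cdot)$ is allowed to vanish at $s_c$ and $s_c'$.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm}{\rm(i)}}\label{sec:i}

We begin with formulas that hold for every $\varphi\in L^2(\R^3)$. Let $\delta\geq0$ be such that $\widehat\varphi(k)=0$ for $\abs{k}<\delta$. We take $\delta=0$ in the proofs of (i)--(iii), and $\delta>0$ in those of (iv) and (v). For $z\notin[\delta^2,\infty)$ let $r_0(z)^j\varphi$ be the function with Fourier transform $(k^2-z)^{-j}\widehat\varphi(k)$, and define
\begin{equation}\label{eq:Phi}
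\Phi(z)=\begin{bmatrix}-\tau r_0(z)\varphi\\1\end{bmatrix},\qquad
\cE(z)=z+\tau^2\ip{\varphi}{r_0(z)\varphi}.
\end{equation}
Matrix multiplication gives
\begin{equation}\label{eq:basic}
(H_\tau(E)-z)\Phi(z)=(E-\cE(z))\,\varsigma .
\end{equation}
For real $\lambda<\delta^2$ put $N(\lambda)=\norm{\Phi(\lambda)}$ and $\psi(\lambda)=\Phi(\lambda)/N(\lambda)$. The maps $\Phi$ and $\psi$ are smooth with values in $\mathcal{D}$, and
\begin{equation}\label{eq:N}
\cE'=N^2\geq1,\qquad \norm{\psi'}\leq\norm{\Phi'}.
\end{equation}
An eigenvector $(f,a)$ of $H_\tau(E)$ with eigenvalue $\lambda$ satisfies $(h-\lambda)f=-\tau a\varphi$. Since $h$ has no eigenvalues, $f$ is determined by $a$. Hence all eigenvalues are simple, and $\lambda<\delta^2$ is an eigenvalue if and only if $\cE(\lambda)=E$. The eigenvector is then $\psi(\lambda)$.

Now we use Assumption~\ref{ass:phi}. As $\widehat\varphi$ is bounded, $\abs{\widehat\varphi(k)}\leq C\abs{k}^n$ for $1\leq n\leq\nu$. Put $\mu_j(\lambda)=\norm{r_0(\lambda)^{j+1}\varphi}$, so that $\norm{\Phi^{(j)}}=\tau j!\,\mu_j$ for $j\geq1$. For integers $1\leq n\leq\min\{\nu,2j\}$ and all $\lambda<0$, scaling gives
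\begin{equation}\label{eq:mu}
\mu_j(\lambda)\leq C\Bigl(\int_{\R^3}\frac{\abs{k}^{2n}\,dk}{(k^2+\abs{\lambda})^{2j+2}}\Bigr)^{1/2}\leq C\abs{\lambda}^{(2n-1)/4-j}.
\end{equation}

Moreover $\widehat\varphi/k^2\in L^2(\R^3)$. By dominated convergence $\Phi$, $\psi$ and $\cE$ extend continuously to $(-\infty,0]$, and \eqref{eq:basic} holds at $z=0$. Set
\begin{equation*}
E_c=\cE(0)=\tau^2\int_{\R^3}\frac{\abs{\widehat\varphi(k)}^2}{k^2}\,dk>0,
\end{equation*}
and take $\tau_0$ so small that $E_c<E_m$. By \eqref{eq:N}, $\cE$ maps $(-\infty,0]$ bijectively onto $(-\infty,E_c]$. Its inverse $\lambda(E)$ is continuous, and it is smooth with $0<\lambda'\leq1$ for $E<E_c$. Thus $\Psi(E)=\psi(\lambda(E))$ is smooth for $E<E_c$ and tends to $\Psi_c=\psi(0)$. Finally, \eqref{eq:mu} with $j=n=1$ and the bound $N(\lambda)\leq N(0)$ give
\begin{equation*}
\norm{P'(E)}\leq2\norm{\Phi'(\lambda(E))}\leq C\abs{\lambda(E)}^{-3/4},\qquad
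E_c-E\leq N(0)^2\abs{\lambda(E)} .
\end{equation*}
This proves \eqref{eq:i}.

\section{Proof of Theorem \ref{thm}{\rm(ii)}}\label{sec:ii}

\subsection{Approximate solutions}

We compare vectors up to a phase, using the unitarily invariant pseudometric $\dist(u,v)=\min_{\theta\in\R}\norm{u-e^{i\theta}v}$. For unit vectors $\dist(u,v)^2=2-2\abs{\ip{u}{v}}$, and hence
\begin{equation}\label{eq:dist}
\bigl\lVert\ket{u}\bra{u}-\ket{v}\bra{v}\bigr\rVert^2=1-\abs{\ip{u}{v}}^2\leq\dist(u,v)^2 .
\end{equation}
A dot denotes a derivative in the macroscopic time $s$.

\begin{lemma}\label{lem:duhamel}
Let $[s_1,s_2]\subset[-1,0]$, $w\in C^1([s_1,s_2];\mathcal{D})$ and $\lambda\in C([s_1,s_2];\R)$. Then
\begin{equation*}
\dist\bigl(U_\eta(s_2/\eta,s_1/\eta)w(s_1),w(s_2)\bigr)\leq\int_{s_1}^{s_2}\Bigl\lVert\dot w(s)+\frac i\eta\bigl(H_\tau(E(s))-\lambda(s)\bigr)w(s)\Bigr\rVert\,ds .
\end{equation*}
\end{lemma}

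\begin{proof}
The integrand is the norm of the $s$-derivative of $e^{-\frac i\eta\int_{s_1}^s\lambda}\,U_\eta(s_2/\eta,s/\eta)w(s)$.
\end{proof}

\begin{lemma}\label{lem:adiabatic}
Suppose that $E(s)=\cE(\lambda(s))$ with $\lambda(s)<\delta^2$ for $s\in[s_1,s_2]$, and let $J$ be the range of $\lambda(\cdot)$. Put $X=\psi''/(2N^2)$ and
$D=\dist\bigl(U_\eta(s_2/\eta,s_1/\eta)\psi(\lambda(s_1)),\psi(\lambda(s_2))\bigr)$. Then
\begin{align}
D&\leq2\int_J\norm{\psi'(\lambda)}\,d\lambda,\label{eq:near}\\
D&\leq C\eta\Bigl(\min_J\norm{X}+\int_J\norm{X'(\lambda)}\,d\lambda\Bigr),\label{eq:far}
\end{align}
where $C$ depends only on $E(\cdot)$.
\end{lemma}

\begin{proof}
The function $\lambda(\cdot)$ is $C^2$, satisfies $\dot\lambda=\dot E/N^2$, and has at most two monotone pieces. So Lemma~\ref{lem:duhamel} with $w=\psi(\lambda(\cdot))$ gives \eqref{eq:near}.

For fixed $E$, \eqref{eq:basic} reads $(H_\tau(E)-\lambda)\psi=c\,\varsigma$ with $c=(E-\cE)/N$. Differentiate twice in $\lambda$ and then set $E=\cE(\lambda)$. Since $\cE'=N^2$, we get $c''=-\cE''/N+2\cE'N'/N^2=0$. Therefore
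\begin{equation}\label{eq:corrector}
\bigl(H_\tau(\cE(\lambda))-\lambda\bigr)\psi''(\lambda)=2\psi'(\lambda).
\end{equation}
Let $Y(s)=\dot E(s)X(\lambda(s))=\frac12\dot\lambda\,\psi''$ and $w=\psi(\lambda(\cdot))+i\eta Y$. By \eqref{eq:corrector},
\begin{equation*}
\dot w+\frac i\eta\bigl(H_\tau(E(s))-\lambda\bigr)w=\dot\lambda\psi'+i\eta\dot Y-\dot\lambda\psi'=i\eta\dot Y .
\end{equation*}
Lemma~\ref{lem:duhamel} now yields $D\leq\eta\bigl(\norm{Y(s_1)}+\norm{Y(s_2)}+\int_{s_1}^{s_2}\norm{\dot Y}\,ds\bigr)$. This implies \eqref{eq:far}, because $\dot Y=\ddot EX+\dot E\dot\lambda X'$ and $\max_J\norm{X}\leq\min_J\norm{X}+\int_J\norm{X'}$.
\end{proof}

\subsection{The approach to the threshold}

The maps $u\mapsto u/\norm{u}$ and $u\mapsto\norm{u}^{-2}$ have bounded derivatives of each order on the set $\norm{u}\geq1$. H\"older's inequality in Fourier space gives $\mu_j\leq\mu_0^{1-j/3}\mu_3^{j/3}$ for $j=1,2$, and $\mu_0$ is bounded on $(-\infty,0)$. Hence, by the chain rule,
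\begin{equation*}
\norm{X'}\leq C(\mu_3+\mu_1\mu_2+\mu_1^3)\leq C\mu_3\quad\text{on }(-\infty,0).
\end{equation*}
Let $\lambda_0=\lambda(E(-1))$ and $0<g<\abs{\lambda_0}$. We apply \eqref{eq:far} while the eigenvalue rises from $\lambda_0$ to $-g$, and \eqref{eq:near} from then until a time which we let increase to $s_c$. The result is
\begin{equation}\label{eq:split}
\dist\bigl(U_\eta(s_c/\eta,-1/\eta)\Psi(E(-1)),\Psi_c\bigr)\leq C\eta\Bigl(1+\int_{\lambda_0}^{-g}\mu_3\,d\lambda\Bigr)+C\int_{-g}^0\mu_1\,d\lambda .
\end{equation}
By \eqref{eq:mu} with $n=1$, the right hand side is at most $C(\eta g^{-7/4}+g^{1/4})$. For $g=\eta^{1/2}$ this is $C\eta^{1/8}$. If $\nu\geq5$, then \eqref{eq:mu} with $n=5$ gives $\mu_3\leq C\abs{\lambda}^{-3/4}$, and letting $g\downarrow0$ in \eqref{eq:split} gives the bound $C\eta$. In view of \eqref{eq:dist}, the first estimate in \eqref{eq:ii} follows. The same argument on $[s_c',0]$ proves the second.

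\section{Proof of Theorem \ref{thm}{\rm(iii)}}\label{sec:iii}

We need two facts about the channel. First, let $(f(t),a(t))$ solve the Schr\"odinger equation, with a constant or a time-dependent dot energy. Then $i\partial_tf=hf+\tau a\varphi$, so that
\begin{equation}\label{eq:channel}
f(t)=e^{-i(t-t_0)h}f(t_0)-i\tau\int_{t_0}^te^{-i(t-u)h}\varphi\;a(u)\,du
\end{equation}
for $t$ on either side of $t_0$. By density this holds for all initial data in $\mathcal{H}$. The second fact is the decay of the free evolution.

\begin{lemma}\label{lem:free}
For $f,g\in L^1\cap L^2$ we have $\abs{\ip{g}{e^{-ith}f}}\leq\norm{f}_{L^1}\norm{g}_{L^1}\abs{t}^{-3/2}$. The function $\gamma(t)=\ip{\varphi}{e^{-ith}\varphi}$ satisfies $\abs{\gamma(t)}\leq C(1+\abs{t})^{-5/2}$.
\end{lemma}

\begin{proof}
The kernel of $e^{-ith}$ is $(4\pi it)^{-3/2}e^{i\abs{x-y}^2/4t}$, which gives the first bound. Since $\int\varphi=0$, we may subtract $1$ from the exponential when computing $\gamma$. Thus
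\begin{equation*}
\abs{\gamma(t)}\leq\abs{t}^{-5/2}\int_{\R^6}\abs{x-y}^2\abs{\varphi(x)}\abs{\varphi(y)}\,dx\,dy .
\end{equation*}
The integral is finite, and $\abs{\gamma}\leq1$.
\end{proof}

\subsection{Absolutely continuous spectrum}

Let $M=\int_0^\infty\abs{\gamma(t)}\,dt$. For $\im z>0$ we have $\cE(z)=z+i\tau^2\int_0^\infty e^{itz}\gamma(t)\,dt$. Hence $\cE$ extends continuously to $\im z\geq0$, with $\abs{\cE(z)-z}\leq\tau^2M$. For $\lambda>0$ Stieltjes inversion gives
\begin{equation*}
\im\cE(\lambda)=\pi\tau^2\rho(\lambda),\qquad\text{where}\quad\rho(\lambda)=\frac{\sqrt\lambda}2\int_{\mathbb{S}^2}\abs{\widehat\varphi(\sqrt\lambda\,\omega)}^2\,d\omega
\end{equation*}
is the continuous spectral density of $\varphi$ with respect to $h$.

\begin{lemma}\label{lem:ac}
If $E>E_c$ and $\cE(\lambda)\neq E$ for all $\lambda>0$, then $H_\tau(E)$ has purely absolutely continuous spectrum.
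\end{lemma}

\begin{proof}
We have $\cE\leq E_c$ on $(-\infty,0]$ and $\im\cE(z)\geq\im z$ for $\im z>0$. So $E-\cE(z)$ has no zero in the closed upper half-plane, and it tends to infinity with $z$. By \eqref{eq:basic},
\begin{equation*}
\ip{\varsigma}{(H_\tau(E)-z)^{-1}\varsigma}=(E-\cE(z))^{-1},
\end{equation*}
and this is bounded for $\im z>0$. Hence the spectral measure of $\varsigma$ is absolutely continuous. If $\xi=(f,a)$ lies in the singular subspace of $H_\tau(E)$, it follows that $\ip{\varsigma}{e^{-itH_\tau(E)}\xi}=0$ for all $t$. Then \eqref{eq:channel} gives $e^{-itH_\tau(E)}\xi=(e^{-ith}f,0)$. So the spectral measure of $\xi$ is also absolutely continuous, and $\xi=0$.
\end{proof}

If $\cE(\lambda)=E$ with $\lambda>0$, then $\rho(\lambda)=0$ and $\abs{\lambda-E}\leq\tau^2M$. This proves the last two assertions of (iii), as follows. If $\widehat\varphi$ does not vanish identically on the ball $k^2<E_m$, fix $E_a\in(0,E_m)$ with $\rho(E_a)>0$. Take $\tau_0$ so small that $E_c<E_a$ and that $\rho>0$ within distance $\tau_0^2M$ of $E_a$. Then Lemma~\ref{lem:ac} applies to $E_a$. If $\rho>0$ on $(0,E_m]$, take $\tau_0$ so small that $\rho>0$ on $(0,E_m+\tau_0^2M]$. Then the lemma applies to all $E\in(E_c,E_m]$.

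\subsection{Proof of the limit \eqref{eq:iii}}\label{sec:loss}

Let $H_a=H_\tau(E_a)$ have purely absolutely continuous spectrum. Choose $s_a\in(-1,0)$ with $E(s_a)=E_a$, and put $t_a=s_a/\eta$. By unitarity and density it suffices to prove that
\begin{equation*}
S_\eta:=\ip{\zeta}{U_\eta(0,-1/\eta)\xi}\to0
\end{equation*}
for unit vectors $\xi=(f_0,a_0)$ and $\zeta=(g_0,b_0)$ with $f_0,g_0\in L^1\cap L^2$. Evolve $\xi$ forwards and $\zeta$ backwards:
\begin{equation*}
(f(t),a(t))=U_\eta(t,-1/\eta)\xi,\qquad (g(t),b(t))=U_\eta(t,0)\zeta .
\end{equation*}
Then $\abs{a},\abs{b}\leq1$, and $S_\eta=\overline{b(t)}a(t)+\ip{g(t)}{f(t)}$ for every $t\in[-1/\eta,0]$. Insert \eqref{eq:channel}, with $t_0=-1/\eta$ for $f$ and $t_0=0$ for $g$. This gives
\begin{align}
S_\eta={}&\overline{b(t)}a(t)-\tau^2\int_t^0\!\int_{-1/\eta}^t\overline{b(v)}\,\gamma(v-u)\,a(u)\,du\,dv\notag\\
&+\ip{g_0}{e^{-ih/\eta}f_0}-i\tau\int_{-1/\eta}^t\ip{g_0}{e^{iuh}\varphi}\,a(u)\,du\notag\\
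&-i\tau\int_t^0\overline{b(v)}\,\ip{\varphi}{e^{-i(v+1/\eta)h}f_0}\,dv .\label{eq:identity}
\end{align}

Fix $T\in\R$ and take $t=t_a+T$, with $\eta$ small. In the last three terms of \eqref{eq:identity} the free evolution acts for a time at least of order $1/\eta$. By Lemma~\ref{lem:free} these terms are $\mathcal{O}(\eta^{1/2})$. The same lemma shows that
\begin{equation*}
\Gamma(r):=\int_r^\infty\abs{\gamma(u)}\,du\leq C(1+r)^{-3/2}
\end{equation*}
is integrable on $(0,\infty)$. Put $A_\eta(r)=\abs{a(t_a+r)}$ if $t_a+r\in[-1/\eta,0]$, and $A_\eta(r)=0$ otherwise. Using $\abs{b}\leq1$ and integrating over $v$, we obtain
\begin{equation}\label{eq:local}
\abs{S_\eta}\leq A_\eta(T)+\tau^2\int_0^\infty\Gamma(r)A_\eta(T-r)\,dr+\mathcal{O}(\eta^{1/2}).
\end{equation}

Choose a sequence $\eta\downarrow0$ along which $\abs{S_\eta}$ tends to its upper limit and the unit vectors $U_\eta(t_a,-1/\eta)\xi$ converge weakly to some $\xi_*$. This choice does not involve $T$. For fixed $r$, Duhamel's formula gives
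\begin{equation*}
\norm{U_\eta(t_a+r,t_a)-e^{-irH_a}}\leq\eta r^2\max\abs{\dot E}\to0 .
\end{equation*}
So along the sequence $A_\eta(r)\to A(r):=\abs{\ip{\varsigma}{e^{-irH_a}\xi_*}}$ for every $r$. Dominated convergence in \eqref{eq:local} yields
\begin{equation*}
\limsup_{\eta\downarrow0}\abs{S_\eta}\leq A(T)+\tau^2\int_0^\infty\Gamma(r)A(T-r)\,dr\qquad\text{for all }T\in\R.
\end{equation*}
Since $H_a$ is absolutely continuous, $A(T)\to0$ as $T\to\infty$ by the Riemann--Lebesgue lemma. As $A\leq1$, the integral also tends to zero, again by dominated convergence. Hence $S_\eta\to0$, and (iii) is proved.

\section{Proof of Theorem \ref{thm}{\rm(iv)}}\label{sec:iv}

We use Section~\ref{sec:i} with the given $\delta$. On $(-\infty,\delta^2)$ the function $\cE(\lambda)-\lambda$ is positive and increasing. So the range of $\cE$ on this interval contains $(-\infty,\delta^2]$, and in particular all values of $E(\cdot)$. Thus $\lambda(E(s))=\cE^{-1}(E(s))<\delta^2$ is a simple eigenvalue for every $s$. It has the sign of $E(s)-E_c$, so it is embedded exactly when $s\in[s_c,s_c']$.

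These eigenvalues fill a compact interval $J\subset(-\infty,\delta^2)$, on which $X$ is smooth. Now \eqref{eq:far} on $[-1,0]$ and \eqref{eq:dist} give $1-p_\eta\leq C\eta^2$.

\section{Proof of Theorem \ref{thm}{\rm(v)}}\label{sec:v}

Let $s\in(s_c,s_c')$ with $\sigma=s-s_c$ small, and define $\delta>0$ by $\delta^2=4\sigma\max\abs{\dot E}$. Then
\begin{equation*}
E_c\leq E(u)\leq E_c+\delta^2/4\quad\text{for }u\in[s_c,s].
\end{equation*}
Let $\widehat\varphi_\delta$ equal $\widehat\varphi$ for $\abs{k}\geq\delta$ and $0$ otherwise. Denote by $H_\tau^\delta$, $\Phi_\delta$, $\psi_\delta$ and $\cE_\delta$ the objects of Section~\ref{sec:i} built from $\varphi_\delta$. Integrating the bounds $\abs{\widehat\varphi(k)}\leq C\abs{k}^\nu$ and $\abs{\widehat\varphi(k)}\leq C\abs{k}$ over $\abs{k}<\delta$ gives
\begin{equation}\label{eq:cut1}
\norm{H_\tau(E)-H_\tau^\delta(E)}\leq C\delta^{\nu+3/2},\quad
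0\leq E_c-\cE_\delta(0)\leq C\delta^3,\quad
\norm{\Phi_\delta(0)-\Phi(0)}\leq C\delta^{1/2}.
\end{equation}
For $0\leq\lambda\leq\delta^2/2$ we have $k^2-\lambda\geq k^2/2$ on the support of $\widehat\varphi_\delta$. Hence
\begin{equation}\label{eq:cut2}
\norm{\psi_\delta'(\lambda)}\leq\norm{\Phi_\delta'(\lambda)}\leq C\Bigl(\int_{\abs{k}\geq\delta}\abs{k}^{-6}\,dk\Bigr)^{1/2}\leq C\delta^{-3/2}.
\end{equation}

Since $\cE_\delta'\geq1$, for small $\delta$ we have $\cE_\delta(\delta^2/2)\geq E_c-C\delta^3+\delta^2/2\geq E_c+\delta^2/4$. Together with $\cE_\delta(0)\leq E_c$ this shows that $\lambda(u)=\cE_\delta^{-1}(E(u))$ lies in $[0,\delta^2/2]$ for $u\in[s_c,s]$. The function $\lambda(\cdot)$ has at most two monotone pieces. By \eqref{eq:cut1} and \eqref{eq:cut2}, the curve $w(u)=\psi_\delta(\lambda(u))$ therefore has length at most $C\delta^{1/2}$ and stays within $C\delta^{1/2}$ of $\Psi_c$. Also, $w(u)$ is an eigenvector of $H_\tau^\delta(E(u))$, so that
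\begin{equation*}
\norm{(H_\tau(E(u))-\lambda(u))w(u)}\leq C\delta^{\nu+3/2}.
\end{equation*}
Lemma~\ref{lem:duhamel} gives $\dist\bigl(U_\eta(s/\eta,s_c/\eta)\Psi_c,\Psi_c\bigr)\leq C(\delta^{1/2}+\sigma\delta^{\nu+3/2}/\eta)$. By \eqref{eq:dist} there are thus $C_0,\sigma_0>0$ such that, for $\sigma\leq\sigma_0$ and all $\eta>0$,
\begin{equation*}
1-\abs{\ip{\Psi_c}{U_\eta(s/\eta,s_c/\eta)\Psi_c}}^2\leq C_0\bigl(\sigma^{1/2}+\sigma^{(2\nu+7)/2}\eta^{-2}\bigr).
\end{equation*}

Let $\alpha\leq1$ and $\sigma\leq\alpha\eta^{4/(2\nu+7)}$. The second term in the parenthesis is then at most $\alpha$. If $\eta_0(\alpha)$ is small enough, then $\sigma\leq\min\{\sigma_0,\alpha^2\}$ for $\eta<\eta_0(\alpha)$, and the first term is at most $\alpha$ as well. This proves \eqref{eq:v} with $K=\max\{1,2C_0\}$, the case $\alpha>1$ being trivial.

\section{Outlook}\label{sec:outlook}

The argument of Section~\ref{sec:loss} uses three properties of the model: the free evolution has integrable decay between vectors in $L^1\cap L^2$, the moment $\int_0^\infty t\abs{\gamma(t)}\,dt$ is finite, and one of the Hamiltonians met along the way is absolutely continuous. It does not use the monotonicity of $E(\cdot)$ or the number of threshold crossings. The first two properties hold in $\R^d$ for every $d\geq5$, even or odd, and every $\varphi\in L^1\cap L^2$. In those dimensions the third property alone therefore implies that the propagator tends weakly to zero.

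If $d=3$ and $\widehat\varphi(0)\neq0$, the eigenvalue turns into a resonance at the threshold. Then $\gamma$ decays only like $t^{-3/2}$, the function $\Gamma$ is not integrable, and our argument does not apply. This case lies outside Theorem~\ref{thm} and is also left open in \cite{CJKN}.

\end{document}
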